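# A short proof of the liquid–vapour transition in the quantum Lebowitz–Mazel–Presutti model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baffioni, Kuna, Merola and Presutti proved that the quantum Lebowitz–Mazel–Presutti gas with Boltzmann statistics has a liquid–vapour transition for $\beta\in(\beta_c,\beta_0)$ and small Kac parameter. We give a short, self-contained proof, valid for every $\beta>\beta_c$. It uses no restricted ensembles, cluster expansion or decay of correlations. A smallest region that nearly maximises a surface-penalised pressure automatically satisfies Peierls' bound. Random translates of this region then give a trial state which transfers the bound to all regions.

## 1. Introduction

### 1.1 The model

Let $d\ge2$. Let $j\ge0$ be a bounded measurable function on $\mathbb R^d$, supported in the unit ball, with $\int j=1$. Put $j_\gamma(r)=\gamma^dj(\gamma r)$ and $e_\lambda(m)=-\lambda m-m^2/2+m^4/24$. The energy of a finite measure $q$ in the presence of a measure $\bar q$ is
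$$\mathcal E(q|\bar q)=\int\big[e_\lambda(j_\gamma*(q+\bar q))-e_\lambda(j_\gamma*\bar q)\big]\,dr .$$

In Ginibre's representation [10], a quantum particle is a continuous loop $w:[0,\beta]\to\mathbb R^d$. Let $P_{r,r'}$ be the law of the Brownian bridge from $r$ to $r'$ in time $\beta$, and let $\tau=\int P_{r,r}\,dr$. For a set $\mathcal A$ of loops, let
$$\nu_{\mathcal A}=\sum_{n\ge0}\frac1{n!}(\tau|_{\mathcal A})^{\otimes n}.$$
For a loop configuration $\omega$, write $\omega_t=\sum_{w\in\omega}\delta_{w(t)}$, and put $H(\xi|\omega)=\int_0^\beta\mathcal E(\xi_t|\omega_t)\,dt$.

Let $\mathcal S_\Delta$ be the set of loops starting in $\Delta$. A *DLR measure* is a law on loop configurations such that, for every bounded Borel set $\Delta$:

- $\sup_t\omega_t(\Delta)<\infty$ almost surely;
- given $\omega\setminus\mathcal S_\Delta$, the law of $\omega\cap\mathcal S_\Delta$ is proportional to $e^{-H(\xi|\omega\setminus\mathcal S_\Delta)}\nu_{\mathcal S_\Delta}(d\xi)$.

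Let $S(m)=m\log m-m$. The mean-field free energy $e_\lambda+S/\beta$ has second derivative $-1+m^2/2+1/(\beta m)$. For $\beta>\beta_c=(3/2)^{3/2}$, this is negative exactly on an interval. The double-tangent construction then gives a value $\lambda_\beta$ at which there are exactly two minimisers $0<\rho_-<\rho_+$. The second derivative is positive at both.

Let $\mathcal L_\Lambda$ be the set of loops contained in the interior of $\Lambda$. For a sign $s$, define the probability measure
$$\mu^s_\Lambda(d\omega)\propto\exp\Big(-\int_0^\beta\mathcal E(\omega_t|\rho_s1_{\Lambda^c})\,dt\Big)\,\nu_{\mathcal L_\Lambda}(d\omega).$$
By the Feynman–Kac formula, it represents the grand-canonical Boltzmann state of $-\frac12\sum_i\Delta_i+\mathcal E(q|\rho_s1_{\Lambda^c})$ with Dirichlet conditions. As in [1], a factor $(2\pi\beta)^{-d/2}$ per particle is absorbed in the chemical potential. We call this state the *quantum state with boundary condition $s$*. These are the constant-density boundary conditions of [1, §11.5].

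### 1.2 The result

A *cell* is a cube of the grid of side $a/\gamma$, where $a>0$ depends only on $j$ and is fixed in Section 2. A *region* is a finite union of cells.

**Theorem.** *Let $d\ge2$, $\beta>\beta_c$ and $0<\delta<\frac12\min(1,\rho_+-\rho_-)$. For every sufficiently small $\gamma>0$ there is $\lambda$, with $|\lambda-\lambda_\beta|\le\delta$, for which the following hold.*

*(a) For both signs $s$, every region $\Lambda$ and every cell $y$ of $\Lambda$,*
$$\mu^s_\Lambda\Big(\Big|\frac{\omega_0(y)}{\operatorname{vol}(y)}-\rho_s\Big|\le\delta\Big)\ge1-\delta .$$

*(b) Every sequence of regions increasing to $\mathbb R^d$ has a subsequence along which $\mu^+_\Lambda$ and $\mu^-_\Lambda$ converge to two distinct DLR measures.*

*(c) Along this subsequence, the quantum states with boundary conditions $+$ and $-$ converge to two distinct locally normal states.*

### 1.3 Previous work, and what is new

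Lebowitz, Mazel and Presutti [3] proved the transition in the classical model; see also [4]. They assume $\beta_c<\beta<\beta_0$, the range in which the map $m\mapsto\exp(-\beta e'_{\lambda_\beta}(m))$ is a contraction at $\rho_\pm$.

Baffioni, Kuna, Merola and Presutti [1] treated the quantum model in the same range. Their two main theorems [1, §2.6] assert the existence of two distinct DLR measures and of two distinct limiting quantum states. Their proof follows Pirogov–Sinai theory [7, 8]. It uses truncated contour weights, restricted pressures, minimisers of a nonlocal functional, a cluster expansion and an interpolation of Hamiltonians. Its key surface estimate needs a Dobrushin uniqueness theorem from the companion paper [2].

Recent work treats other continuum models: a boxed Kac interaction, by reflection positivity [5], and saturated interactions, by Pirogov–Sinai theory [6]. Neither covers the present model. To my knowledge, [1] with [2] is the only previous proof for it.

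The main novelty here is the proof, which needs none of the tools just listed. Parts (b) and (c) give the two main theorems of [1], without the restriction $\beta<\beta_0$ and without regularity assumptions on $j$. Our sequence of volumes is extracted by compactness. The authors of [1] also deduce from [2] that their limits do not depend on the sequence and are approached exponentially fast. I do not prove these additional facts.

### 1.4 Outline

With a small surface penalty $\kappa$, let
$$p=\sup_{\Lambda,s}\frac{\log Z^s(\Lambda)-\kappa|\partial\Lambda|}{|\Lambda|}.$$

1. Take a smallest region whose ratio exceeds a given $p'<p$. Cutting out contours leaves smaller regions, whose ratios are at most $p'$. This is the comparison that Peierls' argument needs, so this one region is in a pure phase $s$.
2. Fill any other region with randomly overlapping samples of that phase. This gives a lower bound on $Z^s$ which matches, up to surface terms, the upper bound defining $p$. Hence Peierls' argument works in every region with boundary condition $s$.
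3. So at each $\lambda$ near $\lambda_\beta$, at least one sign is pure in all regions. By connectedness, at some $\lambda$ both are.

Several ingredients are borrowed. Stable phases and induction on the volume come from Zahradník [8]. Coarse graining comes from Lebowitz and Penrose [9], and the splitting of the free energy in Lemma 1 from [3]. Contours are built by ball growing, as in [13]. The overlapping translates form Matheron's dead leaves model [12], and the entropy bound is Shearer's argument [11]. The passage to quantum states follows [1, §2.4].

## 2. The local free energy

### 2.1 Notation

Fix $a$ so small that $\|j(\cdot+r)-j\|_1\le1$ for $|r|_\infty\le2a$. Until Section 6, we measure length in units of $a/\gamma$ and time in units of $\beta$. Put
$$N=(a/\gamma)^d,\qquad J(r)=a^dj(ar),$$
and fix an integer $R>1/a$. Under $\tau$, the starting point now has intensity $N\,dr$, and the loop is a standard bridge scaled by $\sqrt\beta N^{-1/d}$.

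Constants $c,C>0$ depend only on $d,j,\beta,\delta$, and $\asymp$ means comparable up to such constants. We always take $N$ large.

Cells are now closed unit cubes indexed by $\mathbb Z^d$, and we treat regions as sets of cells. Two cells are adjacent if they share a face. For a region $V$:

- $|V|$ is its number of cells and $|\partial V|$ its number of boundary faces;
- $V^{[k]}$ is the set of cells within $\ell^\infty$-distance $k$ of $V$ in $\mathbb Z^d$, and $x^{[k]}=\{x\}^{[k]}$;
- $\int_V$ is the integral over $(t,r)\in[0,1]\times V$, while $\iint$ is the integral over $[0,1]\times\mathbb R^d$.

A convolution with $J$, evaluated in a cell $x$, depends only on $x^{[R]}$.

Let $U=\beta e_{\lambda_\beta}-\text{const}$, normalised so that $W=U+S$ has minimum zero, attained at $\rho_\pm$. Put
$$K=1+\big|\inf_{m\ge0}U'(m)\big|,\qquad \ell=\lceil N^{1/(2d)}\rceil^{-1},\qquad \varepsilon=\ell+\sup_{|r|_\infty\le\ell}\|J(\cdot+r)-J\|_4 .$$
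Then $\varepsilon\to0$ as $N\to\infty$. We write $h=\beta(\lambda-\lambda_\beta)$ and consider only $|h|\le\sqrt\varepsilon$.

A *system* is a pair $(\Lambda,s)$. Its field, energy and partition function are
$$u=N^{-1}J*\omega_t+\rho_sJ*1_{\Lambda^c},\qquad H^s_\Lambda=N\iint[U(u)-U(\rho_s)],$$
$$Z^s(\Lambda)=e^{NS(\rho_s)|\Lambda|}\int e^{-H^s_\Lambda+h|\omega|}\,d\nu_{\mathcal L_\Lambda}.$$
The associated probability measure is $\mu^s_\Lambda$, and $Z^s(\emptyset)=1$.

### 2.2 Tame and stray loops

Divide each cell into subcubes of side $\ell$. A loop is *tame* if it lies in the interior of one subcube, and *stray* otherwise. Write $\omega=\omega^{\rm ta}\cup\omega^{\rm st}$ accordingly. For every cell $x$,
$$\tau(\text{loops meeting }x)\le CN,\qquad\tau(\text{stray loops meeting }x)\le C\ell N.\tag{1}$$
Indeed, a loop of diameter $L$ can meet $x$ only if it starts within distance $L$ of $x$. To be stray, it must also start within $L$ of a subcube boundary. The two sets of starting points have volumes at most $C(1+L)^d$ and $C(1+L)^dL/\ell$. Since $L/\ell^2$ has bounded moments, (1) follows.

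Adding a loop multiplies the Gibbs weight by at most $e^K$. So, under $\mu^s_\Lambda$ and for any set $\mathcal A$ of loops,
$$\omega\cap\mathcal A\ \text{ has density at most }e^{K|\cdot|}\text{ with respect to }\nu_{\mathcal A}.\tag{2}$$
For the same reason, the $k$-th factorial moment of $|\omega\cap\mathcal A|$ is at most $(e^K\tau(\mathcal A))^k$. The numbers $n_x$ of loops and $n_x^{\rm st}$ of stray loops meeting $x$ therefore satisfy
$$\mathbb E\,n_x^4\le CN^4,\qquad\mathbb E\,(n_x^{\rm st})^4\le C(\ell N)^4.\tag{3}$$

### 2.3 Coarse graining

Define $\rho=n/(N\ell^d)$ on a subcube of $\Lambda$ containing $n$ tame loops, and $\rho=\rho_s$ outside $\Lambda$. Let $v=N^{-1}J*\omega^{\rm st}_t$. Put
$$\phi=U(u)+J*S(\rho)+Kv,\qquad\Phi_x=\int_x\phi,\qquad\Phi=\sum_x\Phi_x,$$
$$G=N\int_\Lambda S(\rho)+K|\omega^{\rm st}|.$$
Since $S(0)=0$, the function $G$ depends only on $\omega$, not on the system. Since $U(\rho_s)+S(\rho_s)=0$,
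$$e^{NS(\rho_s)|\Lambda|-H^s_\Lambda}=e^{-N\Phi+G}.\tag{4}$$

If every loop of $\mathcal A$ meets the region $V$, then
$$\int e^{G+h|\omega|-(|h|+\ell)|\omega^{\rm ta}|}\,d\nu_{\mathcal A}\le e^{C\ell N|V|}.\tag{5}$$
To see this, factorise the integral. Each of the $\ell^{-d}|V|\le C\sqrt N|V|$ subcubes contributes at most $\sum_n(n^ne^{-n}/n!)e^{-\ell n}\le2/\ell$. By (1), the stray loops contribute at most $\exp(e^{K+1}C\ell N|V|)$.

We next measure the distance from the phase $\sigma\in\{+,-\}$. Let $S_\sigma(m)=m\log(m/\rho_\sigma)-m+\rho_\sigma\ge0$, and put
$$\psi^\sigma=J*|\rho-\rho_\sigma|,\qquad D^\sigma=J*S_\sigma(\rho)+(\psi^\sigma)^4+v+v^4 .$$
Let $\zeta=\frac12\delta(2R+1)^{-d}$. The *sign* of a cell $x$ is $\eta_x=+$ if $\psi^-\ge\zeta$ throughout $x$, and $\eta_x=-$ otherwise. Put
$$D_x=\int_xD^{\eta_x},\qquad D(V)=\sum_{x\in V}D_x,\qquad M_x=N^{-1}\#\{\text{tame loops in }x^{[R]}\}.$$
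A cell is *bad* if $D_x\ge\zeta^4$. Outside $\Lambda^{[R]}$ we have $\eta_x=s$ and $D_x=\Phi_x=0$.

**Lemma 1.** *There are constants $0<c_1\le C_1$ such that every configuration of every system has the following properties.*

*(i) If two adjacent cells have different signs, one of them is bad. If $y^{[R]}$ contains no bad cell, then $\int_y|\rho-\rho_{\eta_y}|\le\delta/2$.*

*(ii) $1+M_x^4\le C\big(1+D(x^{[2R]})\big)$.*

*(iii) For both signs $\sigma$,*
$$c_1D_x-C\varepsilon(1+M_x^4)\le\Phi_x\le C_1\int_xD^\sigma+C\varepsilon(1+M_x^4).$$

*Proof.* (i) If $|r-r'|_\infty\le2$, the choice of $a$ gives $\int\min\{J(r-\cdot),J(r'-\cdot)\}\ge\frac12$. Hence
$$\psi^+(r)+\psi^-(r')\ge\tfrac12(\rho_+-\rho_-)\ge2\zeta .$$
So if $\eta_y=-$, then $\psi^+\ge\zeta$ on $y$ and on the adjacent cells. An adjacent cell of sign $+$ is therefore bad.

If $y^{[R]}$ has no bad cell, $\eta$ is thus constant on it. By Hölder's inequality,
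$$\int_y|\rho-\rho_{\eta_y}|\le\int_{y^{[R]}}\psi^{\eta_y}\le(2R+1)^d\zeta=\delta/2 .$$

(ii) Write $\bar\rho=J*\rho$. Then $M_x\le\int_{x^{[2R]}}\bar\rho\le\sum_{y\in x^{[2R]}}(\rho_++D_y^{1/4})$.

(iii) Let $\phi_0$ be $\phi$ with $u$ replaced by $\bar\rho+v$. Then
$$\phi_0=W(\bar\rho)+\big[J*S(\rho)-S(\bar\rho)\big]+\int_{\bar\rho}^{\bar\rho+v}(U'(m)+K)\,dm .$$
We estimate the three terms.

- $W(m)\asymp\min_\sigma[S_\sigma(m)+(m-\rho_\sigma)^4]$. Both sides vanish only at $\rho_\pm$, do so quadratically, and grow like $m^4$.
- The bracket is nonnegative, and equals $J*S_\sigma(\rho)-S_\sigma(\bar\rho)$ for either $\sigma$.
- $U'(m)+K\asymp1+m^3$, so the last term is $\asymp v+v\bar\rho^3+v^4$. Also $v\bar\rho^3\le C[v+v^4+(\bar\rho-\rho_\sigma)^4]$.

Therefore
$$\phi_0\asymp\min_\sigma\big[J*S_\sigma(\rho)+(\bar\rho-\rho_\sigma)^4+v+v^4\big].$$
Since $S''$ decreases, $S_\sigma(m)\ge S_\sigma(\rho_\sigma+|m-\rho_\sigma|)$. Jensen's inequality then gives
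$$J*S_\sigma(\rho)\ge S_\sigma(\rho_\sigma+\psi^\sigma)\ge c\min\{(\psi^\sigma)^2,1\}.$$
Together with $|\bar\rho-\rho_\sigma|\le\psi^\sigma\le|\bar\rho-\rho_\sigma|+2\rho_\sigma$, this shows that $\phi_0\asymp\min_\sigma D^\sigma$.

Since $S_+-S_-$ is affine, $D^\sigma\le C(1+D^{-\sigma})$. On the cell $x$ we have $D^{-\eta_x}\ge\zeta^4$, by the definition of $\eta_x$ and the proof of (i). Hence $D^{\eta_x}\asymp\min_\sigma D^\sigma$ on $x$, and
$$\int_x\phi_0\asymp D_x\le C\int_xD^\sigma .$$

Finally, let $g=u-\bar\rho-v$. This is the error made by smearing each tame loop over its subcube, so $(\int_xg^4)^{1/4}\le\varepsilon M_x$ by Minkowski's inequality. Also $|\phi-\phi_0|\le C|g|(1+\bar\rho+v+|g|)^3$. Hölder's inequality gives $\int_x|\phi-\phi_0|\le C\varepsilon(1+D_x+M_x^4)$, and (iii) follows. ∎

**Lemma 2.** *For every system,*
$$(h\rho_s-C\varepsilon)N|\Lambda|\le\log Z^s(\Lambda)\le C(\varepsilon+|h|)N|\Lambda|,\qquad\mathbb E\,D(\mathbb Z^d)\le C\sqrt\varepsilon\,|\Lambda| .$$

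*Proof.* Apply Jensen's inequality under the Poisson process of intensity $\rho_s\tau$ on $\mathcal L_\Lambda$:
$$\log Z^s(\Lambda)\ge NS(\rho_s)|\Lambda|+(h\rho_s-S(\rho_s))\,\tau(\mathcal L_\Lambda)-\mathbb E_{\rm Poi}H^s_\Lambda .$$
By (1), $\tau(\mathcal L_\Lambda)=(1+O(\ell))N|\Lambda|$. Under this process, $u(t,r)$ has mean $\rho_s+O(\ell)$, variance $O(1/N)$ and bounded moments. It equals $\rho_s$ outside $\Lambda^{[R]}$. So $\mathbb E_{\rm Poi}H^s_\Lambda\le C\ell N|\Lambda|$, which proves the lower bound.

By Lemma 1(ii), both $\sum_{x\in\Lambda^{[R]}}(1+M_x^4)$ and $|\omega^{\rm ta}|/N$ are at most $C(|\Lambda|+D(\mathbb Z^d))$. Summing Lemma 1(iii) therefore gives
$$N\Phi\ge\tfrac{c_1}2ND(\mathbb Z^d)+(|h|+\ell)|\omega^{\rm ta}|-C(\varepsilon+|h|)N|\Lambda| .$$
By (4) and (5),
$$Z^s(\Lambda)\,\mathbb E\,e^{c_1ND(\mathbb Z^d)/2}\le e^{C(\varepsilon+|h|)N|\Lambda|}.$$
This gives the upper bound. With the lower bound and Jensen's inequality, it also gives the last claim. ∎

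## 3. Peierls' argument

### 3.1 Contours

We cover the bad cells by a set whose surroundings carry little deviation. Let $\alpha=c_1/(4C_1)$ and start with $\mathbb B=\emptyset$. While some bad cell lies outside $\mathbb B$, do the following.

1. Take the lexicographically first such cell $x$, and put $E_k=D(x^{[4Rk]}\setminus\mathbb B)$.
2. Choose the least $k\ge0$ with $E_{k+1}\le(1+\alpha)E_k$. It exists because $D$ has finite support.
3. Add the cube $x^{[4Rk]}$ to $\mathbb B$.

At each step $E_k\ge(1+\alpha)^k\zeta^4$, so $|x^{[4R(k+1)]}|\le CE_k$.

A *contour* is a connected component $\Gamma$ of the final set $\mathbb B^{[4R]}$, marked with its *core* $\mathbb B\cap\Gamma$ and the signs $\eta|_\Gamma$. Let $B$ be the union of the cores of any family of contours. Then $B^{[4R]}$ is the union of these contours. Summing over the steps that built $B$ gives
$$D(B^{[4R]}\setminus B)\le\alpha D(B),\qquad|B^{[4R]}|\le CD(B).\tag{6}$$

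The *box* of a contour is the smallest rectangular box containing it. The contour *surrounds* the cells of its box. A system is **pure** if, for every cell $y\in\mathbb Z^d$, the probability that some contour surrounds $y$ is at most $\varepsilon$.

### 3.2 Cuts

A *cut* of $(\Lambda,s)$ is a finite set $B$ of cells together with a function $\sigma:\mathbb Z^d\to\{+,-\}$ such that:

- $B^{[R]}$ contains a cell of $\Lambda$;
- of any two adjacent cells with different $\sigma$, one is in $B$;
- $\sigma=s$ outside $\Lambda\cup B^{[R]}$.

Its *pieces* are $\Lambda_\pm=\{x\in\Lambda\setminus B^{[R]}:\sigma_x=\pm\}$. Both are strictly smaller than $\Lambda$.

If $y\notin B^{[R]}$, then $\sigma$ is constant on $y^{[R]}$. So the two pieces are not adjacent, and every boundary face of $\Lambda_{-s}$ or of $\Lambda\setminus\Lambda_s$ belongs to a cell of $B^{[R]}$. Hence
$$|\partial\Lambda_+|+|\partial\Lambda_-|\le|\partial\Lambda|+2d|B^{[R]}|,\qquad|\partial\Lambda_{-s}|+|\partial(\Lambda\setminus\Lambda_s)|\le4d|B^{[R]}|.\tag{7}$$

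Fix the surface penalty $\kappa=\varepsilon^{1/10}N$.

**Lemma 3.** *Suppose that every cut of $(\Lambda,s)$ satisfies*
$$Z^+(\Lambda_+)Z^-(\Lambda_-)\le e^{5d\kappa|B^{[R]}|}Z^s(\Lambda).\tag{8}$$
*Then $(\Lambda,s)$ is pure.*

*Proof.* Say that a cut *occurs* if (6) holds and $\eta=\sigma$ on $B^{[4R]}$.

*Step 1: a given cut occurs with probability at most $e^{-cN|B^{[4R]}|}$.*

Put $\omega^\pm=\omega\cap\mathcal L_{\Lambda_\pm}$, and let $\omega^0$ consist of the remaining loops. These all meet $B^{[R]}$, and $G(\omega)=G(\omega^+)+G(\omega^-)+G(\omega^0)$. Let $\Phi^\pm$ be the free energy of $\omega^\pm$ in the system $(\Lambda_\pm,\pm)$.

Suppose the cut occurs. For any cell $x$, the set $x^{[R]}$ contains no cell of $\Lambda_{-\sigma_x}$, so $\Phi_x^{-\sigma_x}=0$. For $\Phi_x^{\sigma_x}$ there are three cases.

- If $x\in B$, then $x^{[R]}$ contains no cell of either piece, so $\Phi^{\sigma_x}_x=0$.
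- Let $x\in B^{[2R]}\setminus B$. Passing to the piece replaces some values of $\rho$ by $\rho_{\sigma_x}$, and decreases $v$ and $M_x$. It therefore decreases $D^{\sigma_x}$. Since $\sigma_x=\eta_x$, Lemma 1(iii) gives $\Phi_x^{\sigma_x}\le C_1D_x+C\varepsilon(1+M_x^4)$.
- Let $x\notin B^{[2R]}$. Each cell of $x^{[R]}$ lies in $\Lambda_{\sigma_x}$ or outside $\Lambda$, and the latter forces $\sigma_x=s$. So the only change seen from $x$ is the removal of stray loops. Since $U'+K\ge0$, we get $\Phi_x^{\sigma_x}\le\Phi_x$.

By Lemma 1(ii) and (6), $\sum_{x\in B^{[2R]}}(1+M_x^4)\le CD(B)$. Using the lower bound of Lemma 1(iii) on $B^{[2R]}$, we obtain
$$\Phi-\Phi^+-\Phi^-\ge(c_1-C_1\alpha-C\varepsilon)D(B)\ge\tfrac{c_1}2D(B).$$
The number of tame loops in $\omega^0$ is at most $N\sum_{x\in B}M_x\le CND(B)$. So, by (6),
$$N(\Phi-\Phi^+-\Phi^-)\ge cN|B^{[4R]}|+(|h|+\ell)\,|(\omega^0)^{\rm ta}| .$$
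Insert this in (4), and integrate separately over $\omega^+$, $\omega^-$ and $\omega^0$, using (5) for the last. This gives
$$Z^s(\Lambda)\,\mu^s_\Lambda(\text{the cut occurs})\le e^{-(c-C\ell)N|B^{[4R]}|}Z^+(\Lambda_+)Z^-(\Lambda_-).$$
Step 1 now follows from (8), since $\kappa/N\to0$.

*Step 2: if a contour surrounds a given cell, some cut occurs.*

Call an edge of $\mathbb Z^d$ a *wall* if $\eta$ differs at its ends. Every wall has an end in $\mathbb B$, so all walls of an elementary square lie in the same contour. Thus the walls of one contour $\Gamma$ meet every elementary square in an even number of edges. They are therefore exactly the sign changes of a function $\chi_\Gamma:\mathbb Z^d\to\{\pm1\}$.

Since $d\ge2$, the complement of a box is connected, and we normalise $\chi_\Gamma=1$ outside the box of $\Gamma$. Then $\chi_\Gamma$ is determined by the marked contour, and
$$\eta=s\prod_\Gamma\chi_\Gamma.\tag{9}$$

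The function $\chi_\Gamma$ is constant on any other contour $\Gamma'$. If it equals $-1$ there, the box of $\Gamma$ contains that of $\Gamma'$. Now let $\mathcal F$ consist of all contours that surround at least one of the cells $y_1,\dots,y_k$. It follows that $\sigma=s\prod_{\Gamma\in\mathcal F}\chi_\Gamma$ agrees with $\eta$ on every contour of $\mathcal F$. Let $B$ be the union of the cores in $\mathcal F$.

Suppose some contour surrounds $y_1$, and start with $k=1$. The pair $(B,\sigma)$ has the first two properties of a cut, the first because bad cells lie in $\Lambda^{[R]}$. The third may fail if $\Lambda$ has holes. In that case let $y_{k+1}$ be the first cell $y\notin\Lambda\cup B^{[R]}$ with $\sigma_y\ne s$, enlarge $\mathcal F$ accordingly, and repeat.

Each repetition adds a new contour. Otherwise all contours surrounding $y$ are already in $\mathcal F$. Then $\eta_y=\sigma_y\ne s$, and $y^{[R]}$ has no bad cell because $y\notin B^{[R]}$. This contradicts Lemma 1(i), since $\rho=\rho_s$ on $y$. So the procedure stops, and it produces a cut that occurs.

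*Step 3: summation.*

The procedure outputs a sequence of disjoint nonempty batches of contours. All contours in a batch surround one cell, which is determined by the earlier batches. At most $C^n$ possible marked contours with $n$ cells surround a given cell. So the sum of $\prod_\Gamma e^{-cN|\Gamma|}$ over the choices of one batch is at most
$$\vartheta=\exp\Big(\sum_{n\ge1}C^ne^{-cNn}\Big)-1\le Ce^{-cN}.$$
By Step 1, the probability that a contour surrounds $y_1$ is at most $\sum_{k\ge1}\vartheta^k\le\varepsilon$. ∎

## 4. Filling a region with copies of a pure system

For nonempty $\Lambda$, put
$$p^s(\Lambda)=\frac{\log Z^s(\Lambda)-\kappa|\partial\Lambda|}{|\Lambda|}.$$

**Lemma 4.** *Let $(\Lambda,s)$ be pure, with $\Lambda\ne\emptyset$. Then*
$$\big|\mathbb E|\omega|-\rho_sN|\Lambda|\big|\le C\varepsilon^{1/8}N|\Lambda|,\tag{10}$$
*and for all disjoint regions $A$ and $V$,*
$$\log Z^s(A\cup V)\ge\log Z^s(A)+p^s(\Lambda)|V|-\kappa|\partial V|.\tag{11}$$

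*Proof.* Write $\iota=\varepsilon^{1/8}$, $\theta=|V|/|\Lambda|$ and $b=|\partial V|+\theta|\partial\Lambda|$. Since $C\iota N\le\kappa$, inequality (11) will follow from
$$\log Z^s(A\cup V)\ge\log Z^s(A)+\theta\log Z^s(\Lambda)-C\iota Nb.\tag{12}$$

*Step 1: the field of a pure system is close to $\rho_s$ on average.*

Write $u=\rho_s+\sum_{y\in\Lambda}f_y$, where $f_y=J*\big(1_y\,(N^{-1}\omega_t-\rho_s)\big)$. Separating tame and stray loops gives
$$\Big(\iint f_y^4\Big)^{1/4}\le C\int_y|\rho-\rho_s|+\varepsilon\frac{n_y}N+C\frac{n_y^{\rm st}}N .$$
Moreover,
$$\Big(\int_y|\rho-\rho_s|\Big)^4\le C\int_{y^{[R]}}(\psi^s)^4\le C\sum_{x\in y^{[R]}}\big(D_x+1_{\{\eta_x\ne s\}}\big).$$
By purity and (9), $\mu^s_\Lambda(\eta_x\ne s)\le\varepsilon$. Let $\|f\|=(\mathbb E\iint f^4)^{1/4}$. Lemma 2 and (3) now give
$$\frac1{|\Lambda|}\sum_{y\in\Lambda}\|f_y\|\le C\iota.\tag{13}$$
This implies (10), because $|\omega|/N-\rho_s|\Lambda|=\sum_y\iint f_y$.

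All fields below have bounded fourth moments, by (3). For two such fields, Hölder's inequality gives
$$\mathbb E\int_x|U(u')-U(u'')|\le C\|(u'-u'')1_x\|.\tag{14}$$
In particular, the mean energy $\bar H_\Lambda$ under $\mu^s_\Lambda$ satisfies $|\bar H_\Lambda|\le C\iota N|\Lambda|$.

*Step 2: the trial state.*

Let $X$ be a region, $\mathcal A\subset\mathcal L_X$, and $Q$ a law on configurations in $\mathcal A$. Let $I(Q)$ be its relative entropy with respect to the Poisson process of intensity $e^h\tau$ on $\mathcal A$. The Gibbs variational inequality, a form of Jensen's inequality, reads
$$\log Z^s(X)\ge NS(\rho_s)|X|+e^h\tau(\mathcal A)-I(Q)-\mathbb E_QH^s_X.\tag{15}$$
Equality holds for $\mathcal A=\mathcal L_X$ and $Q=\mu^s_X$.

Order uniformly at random the finitely many $z\in\mathbb Z^d$ for which $\Lambda+z$ contains a cell of $V$. For $y\in V$, let $z(y)$ be the first $z$ with $y\in\Lambda+z$. Then
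$$y-z(y)\ \text{ is uniformly distributed on }\Lambda.\tag{16}$$
The sets $V_z=\{y\in V:z(y)=z\}$ partition $V$.

For two adjacent cells, at least $|\Lambda|$ translates contain one or both, and at most $|\partial\Lambda|$ contain exactly one. So the partition separates them with probability at most $|\partial\Lambda|/|\Lambda|$. Hence
$$\mathbb E\sum_z|\partial V_z|\le2d\,b.\tag{17}$$

Independently of the order and of each other, sample $\omega^A$ from $\mu^s_A$ and $\omega^z$ from $\mu^s_{\Lambda+z}$. For each order, apply (15) with $X=A\cup V$, with $\mathcal A=\mathcal L_A\cup\bigcup_z\mathcal L_{V_z}$, and with $Q$ the law of
$$\omega^A\cup\bigcup_z(\omega^z\cap\mathcal L_{V_z}).$$
We average the resulting inequality over the order, term by term. First, (1) gives $\tau(\mathcal L_{V_z})\ge N|V_z|-C\ell N|\partial V_z|$. Since $\tau(\mathcal L_\Lambda)\le N|\Lambda|$, (17) yields
$$\mathbb E\,\tau(\mathcal A)\ge\tau(\mathcal L_A)+\theta\,\tau(\mathcal L_\Lambda)-C\ell Nb.\tag{18}$$

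*Step 3: entropy.*

List the cells of $\Lambda$, and group the loops of a sample of $\mu^s_\Lambda$ by starting cell. Let $I_y$ be the mean relative entropy of the group at $y$, conditioned on all earlier groups. The reference process is a product over cells, so the chain rule gives $\sum_{y\in\Lambda}I_y=I(\mu^s_\Lambda)$.

By convexity, conditioning on fewer groups can only decrease $I_y$. So the groups indexed by any $T\subset\Lambda$ have joint relative entropy at most $\sum_{y\in T}I_y$. Restricting further to $\mathcal L_T$ cannot increase it. Thus $I(Q)\le I(\mu^s_A)+\sum_{y\in V}I_{y-z(y)}$, and by (16),
$$\mathbb E\,I(Q)\le I(\mu^s_A)+\theta\,I(\mu^s_\Lambda).\tag{19}$$

*Step 4: energy.*

Let $u^A$ and $u^z=\rho_s+\sum_yf^z_y$ be the fields of $\omega^A$ and $\omega^z$ in their own systems. Put
$$\tilde u=u^A+\sum_{y\in V}f_y^{z(y)} .$$
The field $u$ of the trial configuration satisfies $u\le\tilde u$. The difference comes from the loops of $\omega^z$ that meet the boundary of $V_z$. These are stray, and each contributes at most $1$ to $N\iint(\tilde u-u)$. Since $U'\ge-K$, (3) and (17) give
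$$\mathbb E\,H^s_{A\cup V}\le\bar H_A+\sum_xY_x+C\ell Nb,\qquad Y_x=N\,\mathbb E\int_x[U(\tilde u)-U(u^A)].$$

If $x^{[R]}$ has no cell in $V$, then $Y_x=0$. For at most $C|\partial V|$ cells $x$, the set $x^{[R]}$ has cells both in and outside $V$. For these, $|Y_x|\le C\iota N$ by (13), (14) and (16).

It remains to treat $x^{[R]}\subset V$. Then $u^A=\rho_s$ on $x$. Let $z$ be the first translation for which $\Lambda+z$ contains a cell of $x^{[R]}$. Then $x-z$ is uniform on $\Lambda^{[R]}$, so
$$N\,\mathbb E\int_x[U(u^z)-U(\rho_s)]=\frac{\bar H_\Lambda}{|\Lambda^{[R]}|}\le\frac{\bar H_\Lambda}{|\Lambda|}+C\iota N\frac{|\partial\Lambda|}{|\Lambda|}.$$
On the cell $x$,
$$\tilde u-u^z=\sum_{y\in x^{[R]}\setminus(\Lambda+z)}f_y^{z(y)} .$$
This sum is nonempty with probability at most $C|\partial\Lambda|/|\Lambda|$. Given $z$, the translates containing such a cell $y$ all come later, in uniformly random order. So $y-z(y)$ is still uniform on $\Lambda$. By (13) and (14),
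$$Y_x\le\frac{\bar H_\Lambda}{|\Lambda|}+C\iota N\frac{|\partial\Lambda|}{|\Lambda|}.$$
There are $|V|-O(|\partial V|)$ such cells $x$. Using $|\bar H_\Lambda|\le C\iota N|\Lambda|$ once more, we get
$$\mathbb E\,H^s_{A\cup V}\le\bar H_A+\theta\bar H_\Lambda+C\iota Nb.\tag{20}$$

Insert (18), (19) and (20) in the average of (15), and use equality in (15) for $A$ and for $\Lambda$. This proves (12). ∎

## 5. Proof of part (a)

Fix $|h|\le\sqrt\varepsilon$, and let $p$ be the supremum of $p^s(\Lambda)$ over both signs and all nonempty regions. Lemma 2, applied to large cubes for the lower bound, gives
$$\max_\sigma\,(h\rho_\sigma-C\varepsilon)N\le p\le C\sqrt\varepsilon N.\tag{21}$$
In particular, $|p|+1\le\kappa$. Call a sign $s$ *stable* if there are pure systems $(\Lambda,s)$ with $p^s(\Lambda)$ arbitrarily close to $p$.

**At least one sign is stable.** Let $p-1<p'<p$. Among the systems with $p^s(\Lambda)>p'$, choose one with $|\Lambda|$ minimal. The pieces of any cut are smaller, so minimality and (7) give
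$$\begin{aligned}\log Z^+(\Lambda_+)+\log Z^-(\Lambda_-)&\le p'(|\Lambda_+|+|\Lambda_-|)+\kappa(|\partial\Lambda_+|+|\partial\Lambda_-|)\\&\le p'|\Lambda|+\kappa|\partial\Lambda|+(2d+1)\kappa|B^{[R]}|\\&\le\log Z^s(\Lambda)+(2d+1)\kappa|B^{[R]}|.\end{aligned}$$
By Lemma 3, this system is pure. Let $p'\uparrow p$ along a sequence. One of the two signs appears infinitely often, and it is stable.

**If $s$ is stable, every system $(\Lambda,s)$ is pure.** By stability, (11) holds with $p$ in place of $p^s(\Lambda)$. Given any region $\Lambda$ and any cut of $(\Lambda,s)$, apply it with $A=\Lambda_s$ and $V=\Lambda\setminus\Lambda_s$:
$$\log Z^s(\Lambda_s)\le\log Z^s(\Lambda)-p|V|+\kappa|\partial V| .$$
By the definition of $p$,
$$\log Z^{-s}(\Lambda_{-s})\le p|\Lambda_{-s}|+\kappa|\partial\Lambda_{-s}| .$$
Add these, and use (7) and $0\le|V|-|\Lambda_{-s}|\le|B^{[R]}|$. The result implies (8), so Lemma 3 applies.

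**Choice of the chemical potential.** Let $T_s$ be the set of $h\in[-\sqrt\varepsilon,\sqrt\varepsilon]$ at which every system $(\Lambda,s)$ is pure. We have shown that $T_+$ and $T_-$ cover this interval. Both are closed, since the contours of a configuration do not depend on $h$ and finite-volume probabilities are continuous in $h$.

To see that both are nonempty, let $(\Lambda,s)$ be pure at $h$. Convexity in $h$, Lemma 2 at $h=0$, and (10) give
$$\log Z^s(\Lambda)\le\log Z^s(\Lambda)\big|_{h=0}+h\,\mathbb E|\omega|\le(h\rho_s+C\varepsilon^{5/8})N|\Lambda| .$$
So a stable sign $s$ satisfies $p\le(h\rho_s+C\varepsilon^{5/8})N$. By (21), it satisfies $h(\rho_{-s}-\rho_s)\le C\varepsilon^{5/8}$. Hence the stable sign is $+$ at $h=\sqrt\varepsilon$ and $-$ at $h=-\sqrt\varepsilon$.

An interval is connected, so there is $h\in T_+\cap T_-$. Fix it, and put $\lambda=\lambda_\beta+h/\beta$. Then $|\lambda-\lambda_\beta|\le\delta$ for large $N$, and every system is pure.

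Let $y\in\Lambda$. With probability at least $1-\varepsilon$, no contour surrounds $y$. Then $\eta_y=s$ and $y^{[R]}$ has no bad cell. By Lemma 1(i), the number of tame loops in $y$ is within $\delta N/2$ of $\rho_sN$. By (3), $n_y^{\rm st}\le\delta N/2$ with probability at least $1-C\ell$. This proves (a). ∎

## 6. Proof of parts (b) and (c)

We return to the original units. Fix $\gamma$, $\lambda$, a sign $s$ and regions $\Lambda_k\uparrow\mathbb R^d$, and write $\mu_k=\mu^s_{\Lambda_k}$.

**Convergence.** Call a function *local* if it depends only on the loops that meet some bounded set. These loops form a set $\mathcal A$ of finite $\tau$-measure. By (2), the densities of $\omega\cap\mathcal A$ under the $\mu_k$ are bounded by one $\nu_{\mathcal A}$-integrable function.

Weak compactness, a diagonal argument and Kolmogorov's extension theorem therefore give a subsequence and a probability measure $\mu$ with $\mu_k(F)\to\mu(F)$ for all bounded measurable local $F$. We take a subsequence that works for both signs. Under $\mu$, only finitely many loops meet each bounded set, so $\sup_t\omega_t(\Delta)<\infty$ for bounded $\Delta$.

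**The DLR property.** Fix a bounded Borel set $\Delta$. For a finite family $\xi$ of continuous paths, put
$$\Psi_\xi(\omega)=1_{\{\omega\cap\mathcal S_\Delta=\emptyset\}}\,e^{-H(\xi|\omega)} .$$
This is a local function of $\omega$, bounded by $e^{K|\xi|}$. Define $\Psi^k_\xi$ in the same way, but add the background $\rho_s1_{\Lambda_k^c}$ to $\omega_t$, and set it to zero unless $\xi$ lies in the interior of $\Lambda_k$. It obeys the same bound, and equals $\Psi_\xi$ for large $k$.

For bounded local $F$, the definition of $\mu_k$ gives
$$\mu_k(F)=\int\mu_k\big[\Psi^k_\xi\,F(\xi\cup\cdot)\big]\,\nu_{\mathcal S_\Delta}(d\xi).$$
By dominated convergence,
$$\mu(F)=\int\mu\big[\Psi_\xi\,F(\xi\cup\cdot)\big]\,\nu_{\mathcal S_\Delta}(d\xi).\tag{22}$$
This extends to all bounded measurable $F$. It says that $\omega\cap\mathcal S_\Delta$ has the required conditional law, so $\mu$ is a DLR measure.

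The bound in (a) passes to the limit. Its events for $s=+$ and $s=-$ are disjoint, and $\delta<\frac12$. So the two limits differ, which proves (b).

**Quantum states.** Let $\Delta$ be bounded and open, and let $k$ be large. The quantum state observed in $\Delta$ is the density matrix $\varrho_k$ on $\bigoplus_nL^2(\Delta^n)$ obtained by integrating out the particles outside $\Delta$. By the Feynman–Kac formula, its kernel on $\Delta^n\times\Delta^n$ is
$$\varrho_k(q,q')=\frac{e^{-|q-q'|^2/(2\beta)}}{n!}\int\mu_k\big[\Psi^k_\xi\big]\prod_{i=1}^nP_{q_i,q_i'}(d\xi_i).$$
These kernels are bounded by $e^{Kn}/n!$. They converge pointwise to the kernel $\varrho$ obtained by replacing $\mu_k[\Psi^k_\xi]$ with $\mu[\Psi_\xi]$. Hence $\varrho_k\to\varrho$ in Hilbert–Schmidt norm, and $\varrho$ is a positive operator.

The kernel $\varrho$ is continuous. Indeed, moving the endpoints adds affine functions to the bridges. The energy $H(\xi|\omega)$ is continuous under uniform convergence of $\xi$, because the fields are locally bounded and translation is continuous in $L^1$. Dominated convergence then applies.

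We now use two standard facts.

- A positive operator with a continuous kernel has trace equal to the integral of its diagonal [14, lemma after Theorem XI.31]. By (22) with $F=1$, this gives $\operatorname{Tr}\varrho=1$.
- Density matrices that converge weakly to a density matrix converge in trace norm [15, Proposition 2.6.15].

So the quantum states converge on all bounded observables in every such $\Delta$, and the limit is locally normal.

The diagonal of $\varrho$ is the law of $\omega_0|_\Delta$ under $\mu$. Take $\Delta$ to be the interior of a cell. The projection onto densities within $\delta$ of $\rho_+$ has expectation at least $1-\delta$ in the $+$ limit, and at most $\delta$ in the $-$ limit. This proves (c). ∎

**Remark.** Replacing the bridges by constant loops, the same proof gives (a) and (b) for the classical model of [3], again for every $\beta>\beta_c$.
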